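\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\begin{center}
{\large\bf The Inverse Spectral Transform for the higher flows of the Dunajski hierarchy:\\
a necessary and sufficient condition for wave breaking,\\ and the lifespan of small solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a rigorous Inverse Spectral Transform for the flows $t_1,t_2,t_3,\dots$ of the Dunajski hierarchy with small analytic localized data, and we determine which of the resulting solutions break. The first flow is global. For every $n\ge2$, the $n$-th flow is global if and only if the characteristics of the Lax operator that come in with spectral parameter $\la=0$ also go out with $\la=0$. Otherwise a gradient catastrophe occurs. For data of size $\eps$ that violate the condition at first order, the breaking time has exact order $\eps^{-n}$, and for $n=2$ we compute its leading coefficient. We also prove longtime asymptotics for the global solutions of all these flows.
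\end{abstract}

\section{Introduction}

Integrable dispersionless PDEs arise from the commutation of vector fields depending on a spectral parameter $\la$. They exist in any number of dimensions, and their solutions may break. Manakov and Santini constructed a formal Inverse Spectral Transform (IST) for them \cite{MS1,MS2}, and used its nonlinear Riemann--Hilbert (RH) problem to describe wave breaking in the dispersionless Kadomtsev--Petviashvili (dKP) equation \cite{MS3}.

The Dunajski hierarchy \cite{Du,BDM} contains the dKP and heavenly hierarchies. Its first member describes anti-self-dual conformal structures in neutral signature \cite{DFK}. Yi and Santini \cite{YS} applied the formal IST to its first two flows and derived formal longtime asymptotics. They concluded that the first flow should be smooth, while localized solutions of the second should break. They gave no condition on the data for breaking and no breaking time, and they left the analysis of the breaking open.

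The rigorous theory concerns simpler Lax operators. For the Pavlov equation, whose Lax operator contains no $\partial_\la$ and whose small solutions do not break, the IST was justified by Grinevich, Santini and Wu \cite{GSW}; large data were treated in \cite{Wu}. For dKP, analytic eigenfunctions were constructed far from the real $\la$ axis \cite{GS1}. Recent applications of the method, such as \cite{EW}, are formal. We know of no earlier proof of breaking, or criterion for it, for the higher flows considered here.

In this paper we treat every flow $t_n$, for small analytic data. We prove that breaking is decided by the scattering data at the single value $\la=0$, through a condition that is the same for all $n\ge2$. In particular the prediction of \cite{YS} has exceptions, and we find all of them in this class.

The RH formulation and the Lax--Sato argument of \S4 come from \cite{MS3,BDM,YS}, as does the scaling along the wave front in \S6. The iteration of \S3.1 is modelled on Forstneri\v c's splitting lemma for maps close to the identity \cite[Theorem 4.1]{Fo}. Solving the inverse problem amounts to attaching holomorphic discs to a totally real submanifold, as in the twistor theory of LeBrun and Mason \cite{LM}.

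In \S2 we state the results. In \S3 we solve the direct and inverse problems, and in \S4 we carry out the dressing. In \S5 we construct the solution and show that the condition is sufficient for global existence. In \S6 we study the longtime behavior, show that the condition is necessary, and compute the lifespan. In \S7 we discuss a reduction and open problems.

\section{The flows of the hierarchy and the main results}

\subsection{The commuting flows}

The $n$-th flow, with time $t=t_n$, is the equation $[\hat L,\hat M_n]=0$, where
\begin{align}
\hat L&=\partial_z+(\la+u_x)\partial_x+v_x\partial_y-f_x\partial_\la,\nonumber\\
\hat M_n&=\partial_t+\la^n\partial_y+\la^{n-1}(u_y\partial_x+v_y\partial_y-f_y\partial_\la)
+\sum_{k=0}^{n-2}\la^k(\alpha_k\partial_x+\beta_k\partial_y+\gamma_k\partial_\la).\label{lax}
\end{align}
The cases $n=1,2$ are the two systems of \cite{YS}. These equations are nonlocal, and constants of integration in $x$ have to be chosen. As in \cite{YS,GSW}, \emph{the solution} means the one selected by the IST; see \cite{GS2} for a discussion of this choice. The solution and its lifespan $T_n$ are defined precisely in \S4.

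Write $\br{a_1,\dots,a_k}=1+\sum|a_i|$. Fix $n\geq1$ and $\rho\in(0,1)$, and put $N=n+10$. The initial data $\mathbf w=(f,u,v)|_{t=0}$ are real on $\RR^3$, $C^1$ in $z\in\RR$, and holomorphic in $|\im x|<\rho\br z$, $|\im y|<\rho$. Their norm is the supremum over this domain
\[
\|\mathbf w\|=\sup\,(|\mathbf w|+|\mathbf w_z|)\br{x,y,z}^{N+5}.
\]
Gaussians, for instance, have finite norm. \emph{Smooth} means $C^{n+2}$. Unless stated otherwise, the positive constants $C$ and $\kappa$ depend only on $n$ and $\rho$.

The characteristics of $\hat L$ at $t=0$ are the real solutions of
\begin{equation}\label{char}
\frac{d\la}{dz}=-f_x,\qquad \frac{dx}{dz}=\la+u_x,\qquad\frac{dy}{dz}=v_x .
\end{equation}
The condition that decides breaking is
\begin{equation}\tag{Z}
\text{every solution of \eqref{char} with $\la(-\infty)=0$ has $\la(+\infty)=0$.}
\end{equation}
In terms of the scattering data of \cite{YS}, it reads $\sigma_0(0,\xi,y)\equiv0$.

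\subsection{The results}

\begin{theorem}\label{t1}
There is $\eps_0>0$ such that, for $\|\mathbf w\|\le\eps\le\eps_0$, the following hold.
\begin{itemize}
\item[(a)] The IST gives a real solution of the $n$-th flow, smooth for $0<t<T_n$ and continuous up to $t=0$, where it equals $\mathbf w$. Moreover $T_1=\infty$ and $T_n\ge\kappa\eps^{-n}$.
\item[(b)] For $n\ge2$, $T_n=\infty$ if and only if {\rm(Z)} holds. In that case $|f|\le C\eps t^{-2/n}$.
\item[(c)] If $T_n<\infty$, there is a compact box $K\subset\RR^3$ on which $f$ stays bounded while $\|(f,u,v)(t)\|_{C^{n-1}(K)}\to\infty$ as $t\uparrow T_n$. For $n=2$, $\min_Kf_y\to-\infty$.
\end{itemize}
\end{theorem}

Let $|D_x|$ be the Fourier multiplier $|k_x|$. For a profile $\mathbf w=(f,u,v)$ put
\[
\F(x,y)=\frac1{2\pi}|D_x|\int_\RR f\,dz,\qquad
\Gamma=\sup_{(x,\eta,Z)\in\RR^3}\Big(-\int_\RR\F_y(x-Z\mu,\eta-\mu^2)\,d\mu\Big).
\]

\begin{theorem}\label{t2}
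Let $n\ge2$, $\|\mathbf w\|\le1$ and $\int f\,dz\not\equiv0$. For the data $\eps\mathbf w$ and small $\eps$,
\[
\kappa\eps^{-n}\le T_n\le C_{\mathbf w}\,\eps^{-n}.
\]
For $n=2$ one has $\Gamma>0$ and $T_2=(2\Gamma\eps)^{-2}+O(\eps^{-1})$.
\end{theorem}

The wave front is parametrized by $\la_0>0$, $\omega\neq0$ and $\tilde y$:
\begin{equation}\label{front}
z=n\omega\la_0^{n-1}t,\qquad x=\la_0z,\qquad y=\la_0^nt+\tilde y .
\end{equation}

\begin{theorem}\label{t3}
In the setting of Theorem \ref{t1}, let $T_n=\infty$, and let $H(\la_0,\omega,\eta)$ be the function \eqref{H} built from the spectral data. The equation
\[
\tilde y=\eta+\frac{n-1}{\la_0}H(\la_0,\omega,\eta)
\]
has a unique solution $\eta$. As $t\to\infty$ along \eqref{front}, locally uniformly in $\tilde y$,
\[
f=\frac{H}{n\la_0^{n-1}t}+o(t^{-1}),\qquad u=-\omega H+o(1),\qquad v=-H+o(1).
\]
\end{theorem}

For $n=1,2$ this proves the formal asymptotics of $f$ and $u$ in \cite[\S6]{YS} for global solutions, on the part $x/z>0$ of the front.

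Both alternatives occur with $f\not\equiv0$. A small Gaussian $f$ breaks, by Theorem \ref{t2}. On the other hand, let $u=v=0$ and $f=-S_z-\frac12S_x^2$, where $S$ is a small Gaussian. Along \eqref{char} we have $\frac{d}{dz}(\la-S_x)=-S_{xx}(\la-S_x)$, so (Z) holds and the solution is global. Here $\int f\,dz\not\equiv0$, so (Z) cannot be replaced by its linearization.

\section{The Inverse Spectral Transform}

From now on $\|\mathbf w\|\le\eps$, with $\eps$ small.

\subsection{Analytic eigenfunctions}

In the variables $z$ and $\zeta=(\zeta_0,\zeta_1,\zeta_2)=(\la,\xi,y)$, where $\xi=x-\la z$,
\[
\hat L=\partial_z+V\cdot\nabla_\zeta,\qquad V=-Q_x,\qquad Q=(f,\,-u-zf,\,-v).
\]
We use the weights
\[
W=\br{\xi+\la z,z}^{-4}\br y^{-N},\qquad \varpi=\br{\la,\xi}^{-3/4}\br y^{-N},
\]
the tubes $\T_r=\{|\im\zeta_j|<r,\ j=0,1,2\}$, and the domains
\[
\Omega_r=\{(z,\zeta):\ \im\la>-r,\ |\im y|<r,\ |\im(\xi+\la z)|<r\br z,\ \operatorname{sgn}(z)\im\xi<r\}.
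\]
On $\Omega_{\rho/2}$ we have $|Q|+|Q_z|+|V|\le C\eps W$, where $Q_z$ is taken at fixed $x$.

Moving each $\zeta_j$ by less than $d<r$ takes $\Omega_{r-d}$ into $\Omega_r$ and changes the weights by bounded factors. Hence Cauchy estimates hold with weights. For fixed $z,\la,y$, the section of $\Omega_r$ is a strip $\ell_-(z)<\im\xi<\ell_+(z)$, where $\ell_\pm(-z)=-\ell_\mp(z)$ and
\[
\ell_-=-r-z(\im\la+r),\qquad \ell_+=r-z\max(\im\la-r,0)\qquad(z\ge0).
\]
Both $\ell_\pm$ are nonincreasing in $z$. If $|\im\la|<r$, these strips contain $|\im\xi|<r$, and they exhaust the half planes $\pm\im\xi<r$ as $z\to\pm\infty$. Functions on $\Omega_r$ are taken continuous in $z$ and holomorphic in $\zeta$.

\begin{lemma}\label{l1}
If $|U|\le W$ on $\Omega_r$, there is a function $GU$ on $\Omega_r$ with $\partial_zGU=U$ and $|GU|\le Cd^{-1}\varpi$ on $\Omega_{r-d}$, for $0<d<r$. The operator $G$ acts at fixed $\la,y$. Solutions of $\partial_z\phi=U$ that are bounded for fixed $\la,y$, and tend to $0$ for $z=0$ and real $\xi\to\infty$, are unique.
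\end{lemma}

\begin{proof}
Put $P_\pm U(z,\xi)=\pm\frac1{2\pi i}\int U(z,\xi')(\xi'-\xi)^{-1}d\xi'$. The integral runs along a horizontal line in the strip, below $\xi$ for $P_+$ and above $\xi$ for $P_-$. Then $P_+U$ is holomorphic for $\im\xi>\ell_-(z)$, $P_-U$ is holomorphic for $\im\xi<\ell_+(z)$, and $P_+U+P_-U=U$. By the monotonicity of $\ell_\pm$,
\[
GU(z)=\int_{-\infty}^zP_-U(z')\,dz'-\int_z^\infty P_+U(z')\,dz'
\]
is defined on $\Omega_r$.

On $\Omega_{r-d}$ we can keep the lines at distance at least $d/2$ from $\xi$. Then $|\xi'-\xi|^{-1}\le Cd^{-1}\br{\xi'+\la z'}\br{\xi+\la z'}^{-1}$, and so
\[
|P_\pm U(z')|\le Cd^{-1}\br{z'}^{-2}\br{\xi+\la z'}^{-1}\br y^{-N}.
\]
The bound follows from $\int\br{z'}^{-2}|z'+a|^{-3/4}dz'\le C\br a^{-3/4}$, with $a=\xi/\la$.

The difference of two solutions is independent of $z$. For $|\im\la|<r$ it is therefore entire and bounded in $\xi$, hence zero. It vanishes for the other $\la$ by analytic continuation.
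\end{proof}

The Neumann series for $\hat L\psi=0$ loses a derivative at each step, so we use a Newton iteration. Below, $r>0$ depends only on $\rho$, and is decreased finitely many times without comment.

\begin{lemma}\label{l2}
There is a solution $\psi=\zeta+\phi$ of $\hat L\psi=0$ on $\Omega_r$ with $|\phi|\le C\eps\varpi$. Moreover
\begin{equation}\label{phi}
\phi=-GV+O(\eps^2\br\la^{-3/4}\varpi),\qquad
\phi=\frac Q\la+O(\eps\br\la^{-3/4}\varpi)\quad(|\la|\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Let $r_0=\rho/2$, $d_j=2^{-j}\rho/24$, $r_{j+1}=r_j-3d_j$ and $V_0=V$. Given $V_j$ with $|V_j|\le\eps_jW$ on $\Omega_{r_j}$, define
\[
k_j=\zeta+GV_j,\qquad V_{j+1}=(Dk_j)^{-1}(V_j\circ k_j-V_j),
\]
with compositions taken at fixed $z$. Suppose $\eps_jd_j^{-2}$ is small. By Lemma \ref{l1} and the Cauchy estimates, $k_j$ maps $\Omega_{r_{j+1}}$ into $\Omega_{r_j-2d_j}$, and we may take $\eps_{j+1}=C\eps_j^2d_j^{-2}$. For small $\eps$ the induction closes, and $\eps_jd_j^{-2}\to0$ superexponentially.

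By construction $\partial_zk_j+Dk_j\,V_{j+1}=V_j\circ k_j$. Hence $\Theta_j=k_0\circ\dots\circ k_j$ satisfies
\[
\partial_z\Theta_j+D\Theta_j\,V_{j+1}=V\circ\Theta_j .
\]
Also $|\Theta_j-\zeta|\le C\eps\varpi$ and $|\Theta_j-\Theta_{j-1}|\le C\eps_jd_j^{-2}$. So $\Theta_j$ converges on $\Omega_{\rho/4}$ to a map $\Theta=\zeta+O(\eps\varpi)$ with $\partial_z\Theta=V\circ\Theta$. Its inverse, defined on a smaller domain, is $\psi$.

Next, $\partial_z\phi=-V-(V\cdot\nabla)\phi$, and the last term is $O(\eps^2\br\la^{-3/4}W)$. Lemma \ref{l1} gives the first formula in \eqref{phi}. At fixed $\zeta$ we have $\partial_zQ=-\la V+Q_z$. By uniqueness $Q=-\la GV+GQ_z$, which gives the second formula.
\end{proof}

\subsection{Scattering and spectral data}

Since $|\partial_z\phi|\le C\eps\br z^{-4}$, the limits $\K_\pm=\lim_{z\to\pm\infty}\psi$ exist. They are holomorphic for $|\im\la|,|\im y|<r$ and $\pm\im\xi<r$. By \eqref{phi}, $\K_\pm-\zeta=O(\eps\br\la^{-3/4}\varpi)$. The function $\psi$ is constant on characteristics and $\K_\pm$ are injective on $\RR^3$. Therefore
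\begin{equation}\label{scat}
\text{a characteristic goes from $\zeta^-$ to $\zeta^+$}\iff\K_-(\zeta^-)=\K_+(\zeta^+).
\end{equation}

Write $g^*(\zeta)=\overline{g(\bar\zeta)}$. On a tube, $\psi$ and $\psi^*$ are both first integrals of $\hat L$. So the RH datum
\[
\cR=\zeta+R:=\psi\circ(\psi^*)^{-1}=\K_\pm\circ(\K_\pm^*)^{-1}
\]
is independent of $z$. It satisfies $\cR\circ\cR^*=\mathrm{id}$ and
\begin{equation}\label{R}
|R|\le C\eps\br{\zeta_0}^{-3/4}\varpi\quad\text{on }\T_r .
\end{equation}

For data $\eps\mathbf w$, the first formula in \eqref{phi} gives $R=(P_+-P_-)\int V\,dz+O(\eps^2\varpi)$. The operator $P_+-P_-$ is the Fourier multiplier $\operatorname{sgn}k_\xi$. Hence
\begin{equation}\label{born}
R=\eps R^{(1)}+O(\eps^2\varpi),\qquad |R^{(1)}|\le C\varpi,\qquad R_0^{(1)}(0,\xi,y)=-2\pi i\,\F(\xi,y).
\end{equation}

\subsection{The inverse problem}

Let $\A$ be the Wiener algebra of Fourier transforms of $L^1(\RR)$ functions. Its norm $\|\cdot\|_\A$ dominates the supremum and is invariant under affine changes of variable. The projections $\Pi_\pm$ onto positive and negative frequencies have norm one. We use the Carlson--Beurling inequality $\|g\|_\A\le C\|g\|_2^{1/2}\|g'\|_2^{1/2}$.

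A \emph{curve} is a nonconstant real polynomial map $\nu=(\nu_0,\nu_1,\nu_2)$ of one variable, of degree at most $n$. A sequence of curves converges \emph{properly} if the coefficients converge and some fixed component has degree one in all the curves and in the limit. The next estimate is uniform over all curves, which is why the inverse problem can be solved at all times.

\begin{lemma}\label{l3}
Let $g$ be holomorphic with $|g|\le\varpi$ on $\T_r$, and let $\|\Phi\|_\A\le r/4$. Let $\nu$ be a curve, and $q$ a real polynomial of degree at most $n$ with $|q|\le\br{\nu_2}$ on $\RR$. Then
\[
\|q\,g(\nu+\Phi)\|_\A\le C .
\]
If $\nu^k\to\nu$ properly, then $\|g(\nu^k+\Phi)-g(\nu+\Phi)\|_\A\to0$ uniformly in $g$ and $\Phi$.
\end{lemma}

\begin{proof}
First let $g$ be any function on a Euclidean space with $|g|+|\nabla g|\le\br\zeta^{-3/4}$. Decompose it dyadically as $\sum_{j\ge0}g_j$, where $g_j$ is supported in $|\zeta|\le2^j$ and $|g_j|+|\nabla g_j|\le C2^{-3j/4}$. The set $|\nu|\le2^j$ consists of at most $n$ intervals $I$. On each, Markov's inequality for polynomials gives $|\nu'|\le C2^j/|I|$. Hence
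\[
\|1_I\,g_j\circ\nu\|_\A\le C\big(2^{-3j/4}|I|^{1/2}\big)^{1/2}\big(2^{j/4}|I|^{-1/2}\big)^{1/2}=C2^{-j/4},
\]
which is summable.

To include $q$, apply this to the curve $(\nu,q)$ in $\RR^4$ and the function $\zeta_3\,g(\zeta)\chi(\zeta_3/\sqrt{1+\zeta_2^2})$, where $\chi$ is a cutoff equal to $1$ on $[-2,2]$. To include $\Phi$, expand $g(\nu+\Phi)=\sum\partial^\alpha g(\nu)\Phi^\alpha/\alpha!$ and use the Cauchy estimates.

Under proper convergence, the sets $|\nu^k|\le2^j$ stay in a fixed interval for each $j$. So each dyadic piece converges in $H^1$, uniformly in $g$. The tails of both series are uniformly small.
\end{proof}

For a curve $\nu$, consider the RH problem
\begin{equation}\label{RH}
\Psi^+=\cR(\Psi^-)\ \text{ on }\RR,\qquad\Psi^\pm=\nu+\Phi^\pm,\qquad\Phi^\pm\in\Pi_\pm\A .
\end{equation}
It is equivalent to $\Phi^\pm=\pm\Pi_\pm\Delta$ with $\Delta=R(\nu+\Phi^-)$. By Lemma \ref{l3}, applied to $R$ and $DR$, the equation for $\Phi^-$ is a contraction with constant $C\eps$ on a fixed ball of $\A$. So \eqref{RH} has a unique small solution, with the following properties.
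\begin{itemize}
\item[(i)] $\|\Phi^\pm\|_\A\le C\eps$ and $|\Delta|\le C\eps\br{\nu_0}^{-3/4}\varpi(\nu)$.
\item[(ii)] $\Psi^+=\overline{\Psi^-}$ on $\RR$, by uniqueness and $\cR\circ\cR^*=\mathrm{id}$. So $\Delta$ is imaginary.
\item[(iii)] If $\nu^k\to\nu$ properly, the corresponding $\Delta$ and $\Phi^\pm$ differ by $o(\eps)$ in $\A$, uniformly in the data.
\item[(iv)] Let $\nu_0,\nu_1$ have degree at most one, and let $\nu_2$ have exact degree $e\geq1$. Then $\la^l\Delta\in\A\cap L^1$ for $l\le4e$, and it depends smoothly on the coefficients of $\nu$.
\end{itemize}
Property (iv) follows from the implicit function theorem: $R\circ\nu$ and its Taylor coefficients are $O(\la^{-eN})$, and each differentiation costs at most a factor $\la^e$. In case (iv), uniformly in the closed half planes,
\begin{equation}\label{exp}
\Phi^\pm=-\sum_{j<l}\frac{\la^{-j-1}}{2\pi i}\int s^j\Delta(s)\,ds\pm\la^{-l}\,\Pi_\pm(\la^l\Delta).
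\end{equation}
This expansion can be differentiated in the coefficients of $\nu$. It can also be differentiated in $\la$, since a translation of $\la$ is a change of coefficients.

Two solutions are already known. By Lemma \ref{l3} and uniqueness,
\begin{align}
\nu=(\la,x-\la z,y)\quad&\Longrightarrow\quad\Psi^+=\psi(z,\nu),\label{ex1}\\
\nu=(0,\xi\mp\la,\eta)\quad&\Longrightarrow\quad\Psi^+=\K_\pm(\nu).\label{ex2}
\end{align}

\section{The nonlinear RH dressing}

For $c=(c_0,\dots,c_{n-2})\in\RR^{n-1}$, let $E(\la;c)$ be the polynomial part of $(\la+\sum_jc_j\la^{-j-1})^n$. Thus
\[
E=\la^n+n\sum_jc_j\la^{n-2-j}+(\text{terms at least quadratic in }c),
\]
and the coefficients of $E$ depend on $c$ in a triangular way. For $t>0$, solve \eqref{RH} with
\[
\nu=(\la,\ x-\la z,\ p),\qquad p=y-tE(\la;c),
\]
and put $m_j=-\frac1{2\pi i}\int\la^j\Delta_0\,d\la$. By \eqref{exp}, $\Psi_0\sim\la+\sum m_j\la^{-j-1}$. The \emph{closure system} and its Jacobian are
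\begin{equation}\label{clos}
c_j=m_j(x,y,z,t,c),\quad 0\le j\le n-2,\qquad J=\det(I-\partial m/\partial c).
\end{equation}
For $n=1$ the system is empty and $J=1$. For $n=2$ it is the implicit dependence on $y-2tf$ found in \cite{YS}.

\emph{The lifespan $T_n$ is the supremum of those $T$ for which \eqref{clos} has a continuous solution $c$ with $J\ne0$ on $\RR^3\times(0,T)$.} We call this solution the \emph{branch}. It is smooth by the implicit function theorem, and we show in \S5 that it is unique. Clearly $T_1=\infty$.

Let $B_t(\zeta)=(\zeta_0,\zeta_1,\zeta_2+t\zeta_0^n)$. For any $c$,
\begin{equation}\label{Bt}
B_t\Psi=\big(\la,\ x-\la z,\ y+tE(\la;m)-tE(\la;c)\big)+Q/\la+O(\la^{-2}),
\end{equation}
where
\begin{equation}\label{Q}
Q=-\frac1{2\pi i}\int\Delta\,d\la+\big(0,\,0,\,t\,[\la^{-1}]\Psi_0^n\big),
\end{equation}
and $[\la^{-1}]$ denotes the coefficient of $\la^{-1}$. \emph{The solution is defined on the branch by $(f,-u-zf,-v)=Q$.} It is real by (ii).

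\begin{lemma}\label{l4}
These functions $f,u,v$ solve the $n$-th flow.
\end{lemma}

\begin{proof}
Call a \emph{variation} any pair $\dot\Psi^\pm$, analytic and of polynomial growth in the half planes, with $\dot\Psi^+=D\cR(\Psi^-)\dot\Psi^-$. The derivatives of $\Psi$ are variations. Let $Y=\partial(B_t\Psi)/\partial(\la,x,y)$. By \eqref{Bt}, $Y$ tends at infinity to the matrix $Y_\infty$ with columns $(1,-z,0)$, $(0,1,0)$, $(0,0,1)$.

We have $\det Y^+=\mathcal D\det Y^-$, where $\mathcal D=\det D\cR(\Psi^-)$ and $\|\mathcal D-1\|_\A\le C\eps$. Liouville's theorem gives $\det Y^\pm=\exp(\pm\Pi_\pm\log\mathcal D)$, so $Y^{-1}$ is bounded. It follows that
\begin{equation}\label{poly}
Y^{-1}DB_t(\Psi)\,\dot\Psi\ \text{ is a polynomial in $\la$, for every variation }\dot\Psi,
\end{equation}
because this function has no jump. Note that this uses only the limit of $Y$ and the fact that its columns are $DB_t(\Psi)$ times variations.

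By \eqref{Bt}, $\hat L(B_t\Psi)=O(\la^{-1})$. So \eqref{poly} gives $\hat L\Psi=0$.

Let $e_2=(0,0,1)$. Then $DB_t(\Psi)\Psi_t=\partial_t(B_t\Psi)-\Psi_0^ne_2$, and the first term is $O(\la^{-1})$. So \eqref{poly} gives $\hat M_n\Psi=0$, with
\[
\hat M_n=\partial_t+\big(\Psi_0^n\,Y^{-1}e_2\big)_+\cdot(\partial_\la,\partial_x,\partial_y),
\]
where $(\ )_+$ is the polynomial part. Since $Y^{-1}e_2=e_2+(-f_y,u_y,v_y)/\la+O(\la^{-2})$, this operator has the form \eqref{lax}. The commutator $[\hat L,\hat M_n]$ contains only $\partial_\la,\partial_x,\partial_y$ and annihilates $\Psi$. It vanishes because $Y$ is invertible.
\end{proof}

\section{Constrained spectral data and existence of the solution}

\subsection{The constraint}

Let $\delta=\sup|R_0|/\varpi$, taken over $\T_r\cap\{\zeta_0=0\}$. Then $\delta\le C\eps$. Subtract $e^{-\zeta_0^2}R_0(0,\zeta_1,\zeta_2)$ from $R_0$ and divide by $\zeta_0$. This gives holomorphic functions $g,h$ with
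\begin{equation}\label{split}
R_0=g+\zeta_0h,\qquad|g|\le C\delta\varpi,\qquad|h|\le C\eps\varpi .
\end{equation}

\begin{lemma}\label{l5}
If {\rm(Z)} holds, then $\delta=0$.
\end{lemma}

\begin{proof}
Write $\K_\pm(0,\cdot)=(a_\pm,k_\pm)$, with $a_\pm$ scalar and $k_\pm$ a map into $\CC^2$ close to the identity. The functions $a_\pm\circ k_\pm^{-1}$ are holomorphic for $\pm\im\zeta_1<r/2$, $|\im\zeta_2|<r/2$. By (Z) and \eqref{scat}, they agree on $k_-(\RR^2)$. This is a biholomorphic image of $\RR^2$, so they agree on their common domain.

Together they define a function that is entire in $\zeta_1$ and tends to zero at infinity. Hence $a_\pm=0$. So $\K_-$ and $\K_-^*$ preserve the plane $\zeta_0=0$, and so does $\cR$.
\end{proof}

\subsection{Estimates for the closure system}

Let $n\geq2$. Introduce the scale $\Lambda=(\br y/t)^{1/n}$, and put
\[
\la=\Lambda\mu,\qquad\tilde c_j=\Lambda^{-j-2}c_j,\qquad
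\tilde m_j=\Lambda^{-j-2}m_j=-\frac1{2\pi i\Lambda}\int\mu^j\Delta_0\,d\mu .
\]
By homogeneity, $p=y-\br yE(\mu;\tilde c)$. There is a small $b=b(n)>0$ such that, for $|\tilde c|:=\max_j|\tilde c_j|\le b$,
\begin{equation}\label{el}
\br\mu^n\le C\br p,\qquad\int\br\mu^{2n}\br p^{-N}d\mu\le C/\br y .
\end{equation}
Indeed, $|p|\ge\kappa\br y|\mu|^n$ for $|\mu|\ge4$, which gives the first bound. It also gives the second when $|y|\le1$. When $|y|\ge1$, use $|p|\ge\br y/8$ on $|\mu|\le1/4$ and $|p_\mu|\ge\kappa\br y$ elsewhere. Both bounds also hold for $n=1$.

\begin{lemma}\label{l6}
For $|\tilde c|\le b$,
\[
|\tilde m|\le\frac{C\eps}{\Lambda\br y},\qquad
\br y|\tilde m|+\Big|\frac{\partial\tilde m}{\partial\tilde c}\Big|\le C\Big(\frac\delta\Lambda+\eps\Big).
\]
\end{lemma}

\begin{proof}
The first bound follows from (i) and \eqref{el}. For the second, put $\delta'=\delta+\eps\Lambda$. By \eqref{split},
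\[
\Delta_0=g(\Psi^-)+(\Lambda\mu+\Phi_0^-)\,h(\Psi^-).
\]
By \eqref{el}, Lemma \ref{l3} applies with $q=\kappa\mu^j$ for $j\le n$. It gives $\|\Phi_0^-\|_\A\le C\delta'+C\eps\|\Phi_0^-\|_\A$. Hence $\|\Phi_0^-\|_\A\le C\delta'$ and $|\Delta_0|\le C\delta'\br\mu\br p^{-N}$. This bounds $\tilde m$.

Let a dot denote $\partial/\partial\tilde c_k$. Then $\dot\nu=\dot p\,e_2$, where $\dot p$ has degree at most $n-2$ in $\mu$ and coefficients $O(\br y)$. From $\dot\Delta=DR(\Psi^-)(\dot\nu+\dot\Phi^-)$ and Lemma \ref{l3}, we get $\|\dot\Phi^-\|_\A\le C\eps\br y$. The first component satisfies
\[
\dot\Delta_0=h\,\dot\Phi_0^-+(Dg+\Psi_0^-Dh)(\dot\nu+\dot\Phi^-),
\]
with $g,h$ evaluated at $\Psi^-$. By Lemma \ref{l3}, the second term has norm at most $C\delta'\br y$. Hence $\|\dot\Phi_0^-\|_\A\le C\delta'\br y$, and
\[
|\dot\Delta_0|\le C\delta'\br y\br\mu^{n-1}\br p^{-N}.
\]
Integrate using \eqref{el}.
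\end{proof}

\begin{lemma}\label{l7}
There is a constant $C_1$ with the following properties.
\begin{itemize}
\item[(a)] Every solution of \eqref{clos} satisfies $|c_j|\le C\max(\Lambda,\eps)^{j+2}$. If $\Lambda\ge C_1\eps$, there is exactly one solution, and it has $|\tilde c|\le b$ and $J\ne0$.
\item[(b)] The branch is unique, and $T_n\ge\kappa\delta^{-n}$. If $\delta=0$, then $T_n=\infty$ and $|f|\le C\eps t^{-2/n}$.
\item[(c)] Wherever $\Lambda\br y\ge C_1\eps$, the branch satisfies $|\tilde c|\le C\eps/(\Lambda\br y)\le b/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Given a solution, let $\Lambda'$ be the largest of $\Lambda$ and the numbers $(|c_j|/b)^{1/(j+2)}$. The first bound in \eqref{el} remains true if we scale by $\Lambda'$, because $t\Lambda'^n\ge\br y$. Hence $|c_j|=|m_j|\le C\eps\Lambda'^{\,j+1}$.

If $\Lambda'>\Lambda$, then $|c_j|=b\Lambda'^{\,j+2}$ for some $j$, and so $\Lambda'\le C\eps$. This proves the bound. It also shows that all solutions lie in the ball $|\tilde c|\le b$ when $\Lambda\ge C_1\eps$. In that case, by Lemma \ref{l6}, $\tilde c\mapsto\tilde m$ is a contraction of the ball.

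(b) Since $\Lambda\ge t^{-1/n}$, part (a) gives uniqueness for small $t$. The condition $J\neq0$ propagates it in $t$. By Lemma \ref{l6}, $\tilde c\mapsto\tilde m$ is a contraction of the ball at every point of $\RR^3$ whenever $\delta t^{1/n}$ is small. If $\delta=0$, this holds for all $t$, and $|f|=\Lambda^2|\tilde m_0|\le C\eps\Lambda^2/\br y\le C\eps t^{-2/n}$.

(c) Fix $(x,y,z)$. For small $t$ the branch lies in the ball. As long as $\Lambda\br y\ge C_1\eps$, the first bound of Lemma \ref{l6} prevents it from reaching the boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(a), and of the sufficiency of {\rm(Z)}]
By Lemmas \ref{l4}, \ref{l5} and \ref{l7}, only the initial condition remains. Let $t\to0$, with $(x,y,z)$ converging.

By (i) and \eqref{el}, $|\Delta|\le C\br\la^{-3/2}\br p^{-N}$ and $|m_j|\le C\Lambda^j$ for $j\le n-1$. Therefore all coefficients of $tE$ tend to zero, and $\nu\to(\la,x-\la z,y)$ properly. By (iii) and dominated convergence, the integral in \eqref{Q} tends to the same integral for the solution \eqref{ex1}. That limit equals $\lim_{\la\to i\infty}\la\phi$, which is the initial value of $Q$ by \eqref{phi}.

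The coefficient $[\la^{-1}]\Psi_0^n$ is a combination of monomials $\prod m_{j_i}$ with $\sum(j_i+2)=n+1$. Its contribution to \eqref{Q} is thus $O(t\Lambda^{n-1})=O(t^{1/n})$.
\end{proof}

\subsection{The gradient catastrophe}

\begin{proof}[Proof of Theorem \ref{t1}(c)]
Let $T=T_n<\infty$ and $t\in[T/2,2T]$. For large $|y|$, Lemma \ref{l7}(a) gives a unique solution of \eqref{clos}, with $J\ne0$. For bounded $y$, all solutions lie in a fixed ball. On this ball, the integrands of $m$ and $\partial m/\partial c$ are bounded by $\br{x-\la z}^{-3/4}$ times a fixed integrable function. So $m$ and $\partial m/\partial c$ tend to zero uniformly as $|x|+|z|\to\infty$. Consequently the branch continues smoothly past $T$ outside the interior of some box $K$. On $K$ it stays bounded, and so does $f=c_0$.

We claim that $\min_K|J|\to0$ as $t\uparrow T$. Otherwise $|J|$ is bounded below on $K$ along a sequence $t_k\uparrow T$. The ordinary differential equation $c_t=(I-\partial m/\partial c)^{-1}\partial_tm$ then continues the branch from $t_k$ for a time independent of $k$, which is impossible.

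Next we show that $\max_K(|c_x|+|c_y|)\to\infty$. If not, take points that minimize $|J|$ and pass to a subsequence. We obtain a solution of \eqref{clos} at time $T$ with $J=0$, together with finite limits of $c_x$ and $c_y$. The matrices $Y$ converge to a matrix whose columns are $DB_t(\Psi)$ times variations, and which tends to $Y_\infty$ at infinity. So \eqref{poly} holds at the limit point.

Let $\dot c\neq0$ lie in the kernel of $I-\partial m/\partial c$, and let $\dot\Psi$ be the derivative of $\Psi$ along $\dot c$. By \eqref{Bt}, $DB_t(\Psi)\dot\Psi=O(\la^{-1})$. So $\dot\Psi=0$ by \eqref{poly}. Hence $\dot E=0$, and $\dot c=0$ by triangularity. This is a contradiction.

Finally, expanding $\hat L\Psi_0=0$ gives
\[
\partial_xc_j=-(\partial_z+u_x\partial_x+v_x\partial_y)c_{j-1}-(j-1)f_xc_{j-2},\qquad1\le j\le n-2 .
\]
Suppose $f,u,v$ were bounded in $C^{n-1}(K)$ along a sequence $t_k\uparrow T$. Integrating from a face of $K$, we find inductively that $c_j$ is bounded in $C^{n-1-j}(K)$. Then $c$ is bounded in $C^1(K)$, which we have just excluded.

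For $n=2$, differentiating \eqref{clos} gives $2tf_y=1-1/J$. Since $J>0$ on the branch, $\min_Kf_y\to-\infty$.
\end{proof}

\section{The longtime behavior of the solutions}

\subsection{The wave front}

Solve \eqref{RH} for the straight line $\nu(s)=(\la_0,-\omega s,\eta-s)$, and define
\begin{equation}\label{H}
H(\la_0,\omega,\eta)=-\frac1{2\pi i}\int_\RR R_0(\Psi^-(s))\,ds .
\end{equation}
By (i) and (iv), $H$ is smooth and $|H|\le C\eps$. For $\omega\ne0$, it tends to zero as $\eta\to\pm\infty$.

\begin{lemma}\label{l8}
Fix $A\geq1$, $\omega\ne0$ and a bounded range of $\tilde y$. Let $\eps/A\le\la_0\le A$, $t<T_n$ and $\tau=\la_0^nt$. At the point \eqref{front}, put $\eta=y-tE(\la_0;c)$. As $\tau\to\infty$, uniformly in $\la_0$, $\tilde y$ and the data,
\begin{align}
n\la_0^{n-1-j}\,t\,m_j&=H(\la_0,\omega,\eta)+o(\eps),\qquad0\le j\le n-1,\label{mj}\\
\tilde y&=\eta+\frac{n-1}{\la_0}H(\la_0,\omega,\eta)+o(1).\label{hod}
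\end{align}
\end{lemma}

\begin{proof}
We have $\Lambda/\la_0\to1$ and $\br y/\tau\to1$. By Lemma \ref{l7}(c), the numbers $\hat c_j=\la_0^{-j-2}c_j$ are $O(A/\tau)$. Hence
\begin{equation}\label{eta}
\eta=\tilde y-n\tau\sum_{j=0}^{n-2}\hat c_j+O(\tau^{-1}),
\end{equation}
and $\eta$ is bounded.

Put $\la=\la_0\mu$ with $\mu=1+s/(n\tau)$. The curve becomes
\[
\nu=\big(\la_0\mu,\ -\omega s,\ \eta-\tau E(\mu;\hat c)+\tau E(1;\hat c)\big).
\]
As a polynomial in $s$, its coefficients differ from those of $(\la_0,-\omega s,\eta-s)$ by $O(\tau^{-1})$. By (iii) and compactness, the two jumps $\Delta$ differ uniformly by $o(\eps)$.

The left side of \eqref{mj} equals $-\frac1{2\pi i}\int\mu^j\Delta_0\,ds$. On $|\mu-1|\le1/2$ we have $|d\nu_2/ds|\ge\kappa$, so the integrand is $O(\eps\br s^{-N})$. Elsewhere $|\nu_1|\ge|\omega|\tau/2$, so by (i) and \eqref{el} this region contributes $O(\eps\tau^{-3/4})$. This proves \eqref{mj}. Inserting \eqref{mj} in \eqref{eta} gives \eqref{hod}.
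\end{proof}

\begin{lemma}\label{l9}
Let $\eps/A\le\la_0\le A$ and $\omega\neq0$, and put $X(\eta)=\eta+(n-1)H(\la_0,\omega,\eta)/\la_0$. Suppose that $X(\eta_1)\ge X(\eta_2)+a$ for some $\eta_1<\eta_2$ and $a>0$. Then $\la_0^nT_n$ is bounded by a constant depending only on $n,\rho,A,\omega,\eta_1,\eta_2$ and $a$.
\end{lemma}

\begin{proof}
Take $t<T_n$ with $\tau$ large. On the branch, $\eta$ is a continuous function of $\tilde y$, and $|\eta-\tilde y|\le CA$. As $\tilde y$ increases through a fixed large interval, $\eta$ therefore takes the value $\eta_1$ at some $\tilde y_1$, and the value $\eta_2$ at some $\tilde y_2>\tilde y_1$. But \eqref{hod} gives $\tilde y_1-\tilde y_2\ge a-o(1)$, a contradiction.
\end{proof}

\subsection{Necessity of the constraint}

\begin{proof}[End of the proof of Theorem \ref{t1}(b)]
Let $n\ge2$ and $T_n=\infty$. By Lemma \ref{l9}, the function $\la_0\eta+(n-1)H(\la_0,\omega,\eta)$ is nondecreasing in $\eta$, for all $\la_0>0$ and $\omega\ne0$. Letting $\la_0\to0$, we find that $H(0,\omega,\cdot)$ is nondecreasing. It vanishes at both infinities, so
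\[
H(0,\omega,\eta)=0\qquad\text{for all }\eta\text{ and all }\omega\neq0.
\]

To deduce (Z), solve \eqref{RH} for the lines $\nu(s)=(0,x-\omega s,y-s)$, with $(x,y,\omega)\in\RR^3$. For $\omega\ne0$, a translation of $s$ shows that the coefficient of $1/s$ in $\Psi_0$ is $H(0,\omega,y-x/\omega)=0$. By continuity it also vanishes for $\omega=0$. So
\[
\Psi=\nu+(0,a_1,a_2)/s+O(s^{-2}),
\]
with real smooth functions $a_1,a_2$ of $(x,y,\omega)$. Put
\[
\hat D=\partial_\omega+(s-\partial_xa_1)\,\partial_x-(\partial_xa_2)\,\partial_y .
\]
Then $\hat D\Psi^\pm=O(1/s)$, so these functions lie in the Hardy spaces $H^2$ of the two half planes. Their jump is $DR(\Psi^-)\hat D\Psi^-$. Hence $\|\hat D\Psi^-\|_2\le C\eps\|\hat D\Psi^-\|_2$, and $\hat D\Psi^\pm=0$.

Set $s=0$. The function $\Xi(x,y,\omega)=\Psi^+|_{s=0}=(0,x,y)+O(\eps)$ is constant along the integral curves of the real vector field $\hat D|_{s=0}$. So $(x,y)$ moves by $O(\eps)$ along these curves, and they exist for all $\omega$.

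Now let $\omega\to\pm\infty$ and $(x,y)\to(\xi,\eta)$. After $s$ is replaced by $s/|\omega|$, the line converges properly to $(0,\xi\mp s,\eta)$. By (iii) and \eqref{ex2},
\[
\Xi(x,y,\omega)\to\K_\pm(0,\xi,\eta).
\]
Given $(\xi^-,\eta^-)$, start from this point at $\omega=-k$ and follow the integral curve to $\omega=k$. Along a subsequence $k\to\infty$, the endpoints converge to some $(\xi^+,\eta^+)$. We obtain
\[
\K_-(0,\xi^-,\eta^-)=\K_+(0,\xi^+,\eta^+).
\]
By \eqref{scat}, this is (Z).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
If $n\ge2$, then $\delta=0$ by Theorem \ref{t1}(b) and Lemma \ref{l5}. For the line in \eqref{H} we then have $\Delta_0=(\la_0+\Phi_0^-)h(\Psi^-)$. As in Lemma \ref{l6}, $\Phi_0^-$ and $\partial_\eta\Phi_0^-$ are $O(\eps\la_0)$ in $\A$, and
\[
|\partial_\eta\Delta_0|\le C\eps\la_0\br{\eta-s}^{-N}.
\]
So $|H_\eta|\le C\eps\la_0$ and $X'=1+O(\eps)$. For $n=1$ we have $X'=1$. Thus $X$ is invertible, and by \eqref{hod} the variable $\eta$ of Lemma \ref{l8} tends to $X^{-1}(\tilde y)$.

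By (i) and \eqref{el}, $\int\Delta\,d\la$ and the $m_j$, $j\le n-1$, are $O(1/t)$. So \eqref{Q} gives
\[
f=m_0,\qquad u=-zf+O(1/t),\qquad v=-ntm_{n-1}+O(1/t).
\]
Now apply \eqref{mj}.
\end{proof}

\subsection{The breaking time}

\begin{proof}[Proof of Theorem \ref{t2}]
The lower bound is in Theorem \ref{t1}(a). For the upper bound, take $\la_0=\theta\eps$ with $\theta\in(0,1)$ fixed. By \eqref{born}, as $\eps\to0$,
\[
\eps^{-1}H(\theta\eps,\omega,\eta)\to H^{(1)}(\omega,\eta):=\int\F(-\omega s,\eta-s)\,ds .
\]
The function $\F$ is nonzero and is $O(\br x^{-2}\br y^{-N})$. The Fourier transform of $H^{(1)}$ in $\eta$ is $|\omega|^{-1}\hat\F(-k/\omega,k)$. Hence $H^{(1)}(\omega,\cdot)\not\equiv0$ for some $\omega\ne0$.

This function vanishes at both infinities, so $H^{(1)}(\omega,\eta_1)>H^{(1)}(\omega,\eta_2)$ for some $\eta_1<\eta_2$. Fix $\theta$ so small that $\eta+(n-1)H^{(1)}/\theta$ is also larger at $\eta_1$ than at $\eta_2$. Lemma \ref{l9}, with $A=1/\theta$, then bounds $(\theta\eps)^nT_n$ for all small $\eps$.

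Now let $n=2$. Let $F(x,\eta,z,t)$ be $m_0$ for the curve $(\la,x-\la z,\eta-t\la^2)$. It is bounded, by (i). The closure system reads
\[
f=F,\qquad y=\eta+2tF,\qquad\text{and}\qquad J=1+2tF_\eta .
\]
On the branch, $y\mapsto\eta=y-2tf$ maps $\RR$ onto $\RR$. So $T_2$ is the supremum of those $T$ for which $1+2tF_\eta>0$ for all $(x,\eta,z)$ and all $t<T$.

We have $\|\Phi^-\|_\A+\|\partial_\eta\Phi^-\|_\A\le C\eps$. So \eqref{born} and the Cauchy estimates give
\[
\partial_\eta\Delta_0=-2\pi i\,\eps\,\F_y(x-\la z,\eta-t\la^2)+O\big((\eps^2+\eps|\la|)\br{\eta-t\la^2}^{-N}\big).
\]
Put $\la=\mu/\sqrt t$ and $z=Z\sqrt t$. The integral $\int\br\mu\br{\eta-\mu^2}^{-N}d\mu$ is bounded uniformly in $\eta$. Therefore, for all $t>0$,
\[
\inf_{x,\eta,z}(1+2tF_\eta)=1-2\Gamma\eps\sqrt t+O(\eps^2\sqrt t+\eps).
\]
If $\Gamma\le0$, then $T_2\ge\kappa\eps^{-4}$, contrary to the upper bound. So $\Gamma>0$, and $2\Gamma\eps\sqrt{T_2}=1+O(\eps)$.
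\end{proof}

\section{Concluding remarks}

The results include the divergence-free reduction $u_x+v_y=0$, whose first flow is the Dunajski equation. If the data satisfy this constraint, then $\operatorname{div}_\zeta V=0$. So $\det D\Theta$ is independent of $z$, and it equals $1$ by Lemma \ref{l1}. Hence $\det D\cR=1$ and $\det Y=1$. The coefficient of $1/\la$ in $\det Y$ is $-(u_x+v_y)$, so the constraint persists. The heavenly hierarchy, $f=0$, satisfies (Z) trivially.

The proofs show why the flows differ. The $n$-th flow translates the spectral data by $t\la^n$, and for $n\ge2$ this phase is stationary at $\la=0$. The stationary point contributes a term of size $\delta t^{1/n}$ to the Jacobian of the closure system, while the rest of the spectrum contributes $O(\eps)$. By Lemma \ref{l7}(a), singularities are confined to the region $\br y\le C\eps^nt$. On the front \eqref{front} this means $\la_0\le C\eps$, so small solutions can break only near its vertex.

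Our theorems concern small analytic data and the solution selected by the IST. We have not proved uniqueness among all classical solutions of the nonlocal equations. That question remains open, as do the case of large data and the existence of $\lim\eps^nT_n$ for $n\ge3$.

\end{document}
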